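\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Private Consensus under Arbitrary Constraints:\\ One Round and No Additive Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank aggregation, consensus clustering and correlation clustering are instances of one problem: each of $n$ users holds a vector in $\{0,1\}^N$, and we seek a vector in a feasible set $\Y$ with the smallest average Hamming distance to theirs. We show that for every $\Y$ this problem has a differentially private $(1+\xi)$-approximation with high probability and with no additive error. For constant $\xi$, it needs $\tO(\log|\Y|/\eps)$ users under pure privacy, $\tO(\sqrt{\log|\Y|}/\eps)$ under approximate privacy, and $\tO(\log|\Y|/\eps^2)$ in the non-interactive local model. The first and third bounds are optimal for every $\Y$ up to factors polylogarithmic in $N$, even against fully interactive protocols. Given a suitable convex relaxation of $\Y$, our reduction runs in polynomial time and makes any non-private approximation algorithm private. This yields private $1.387$-approximations for consensus and correlation clustering with a nearly optimal number of users in all three models.
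\end{abstract}

\section{Introduction}

Many aggregation tasks ask for one structured object that agrees as far as possible with the opinions of a group. In rank aggregation the object is a ranking. In consensus clustering it is a partition, and in correlation clustering it is a partition fitted to similarity judgments that need not be transitive~\cite{ACN,BBC}. In each case an opinion is a list of answers to yes/no questions, only some lists are feasible, and the goal is to minimize the average number of disagreements. This is the \emph{median procedure} of social choice and cluster analysis~\cite{BM}.

Feasibility is what makes the problem hard. Suppose that three users group their contacts $a,b,c$ as $\{ab,c\}$, $\{a,bc\}$ and $\{abc\}$. A majority puts $a$ with $b$, a majority puts $b$ with $c$, and a majority separates $a$ from $c$, so the questions cannot be decided one at a time. The opinions may also be sensitive, and we want to aggregate them under differential privacy (DP)~\cite{DMNS}.

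Alabi, Ghazi, Kumar and Manurangsi~\cite{AGKM} gave worst-case guarantees for private rank aggregation, with both a multiplicative and an additive error. They asked whether the two errors can be nearly optimal at once, whether the local model needs interaction, and whether the results extend to consensus and correlation clustering. Hillebrand, Manurangsi, Suppakitpaisarn and Vajanopath~\cite{HMSV} made progress on the first two questions for rankings. We answer all three with one theorem, which assumes nothing about the inputs and applies to every feasible set.

\subsection{Background}

Let $\Y\subseteq\{0,1\}^N$ be a public set of feasible outputs. User $k\in[n]$ holds an \emph{arbitrary} $x_k\in\{0,1\}^N$, and $w=\frac1n\sum_k x_k$. The cost of $y\in\Y$ is
\[
K(y,w)=\|y-w\|_1=\frac1n\sum_{k}\|y-x_k\|_1,
\]
and $\opt=\min_{y\in\Y}K(y,w)$. An \emph{$(\alpha,\beta)$-approximation} algorithm has expected cost at most $\alpha\,\opt+\beta$.

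In the main examples the coordinates are the pairs $i<j$ of $m$ items. If $y_{ij}$ says whether $i$ and $j$ share a cluster, we get correlation clustering, or consensus clustering when the inputs are partitions too. If $y_{ij}$ says whether $i$ precedes $j$, we get feedback arc set in tournaments, or Kemeny rank aggregation when the inputs are rankings too.

\paragraph{Differential Privacy.}
Two datasets are neighbors if they differ in the whole vector of one user. An algorithm is $(\eps,\delta)$-DP in the \emph{central} model if $\Pr[\text{output}\in S]\le e^\eps\Pr'[\text{output}\in S]+\delta$ for every set $S$, where the two probabilities refer to any two neighbors. We write $\eps$-DP, or pure DP, when $\delta=0$. In the \emph{local} model~\cite{KLNRS} the users keep their data, and the whole transcript must be $\eps$-DP. A protocol is \emph{non-interactive} if each user sends one message that depends only on that user's input and coins and on public randomness. Throughout, $\eps,\xi\in(0,1]$ and $\zeta\in(0,1/2]$, and $\delta\in(0,1/2]$ for approximate DP. The notation $\tO$ hides factors polylogarithmic in $N,1/\xi,1/\zeta$ and $1/\delta$.

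\subsection{Our Results}

Our algorithms publish a new instance that can stand in for the true one. Call $\hat w\in[0,1]^N$ a \emph{$\xi$-surrogate} for $w$ if there is a number $b\ge0$ such that
\[
|K(y,\hat w)+b-K(y,w)|\le \xi\,K(y,w)\qquad\text{for all }y\in\Y .
\]
The offset $b$ is not published. It cannot be dropped, since one user can raise a cost from $0$ to $N/n$. It is harmless because it is nonnegative.

\begin{obs}\label{obs:post}
Let $\hat w$ be a $\xi$-surrogate with $\xi<1$, and let $\Y'\subseteq\Y$. An $\alpha$-approximate minimizer $\hat y$ of $K(\cdot,\hat w)$ over $\Y'$ is an $\alpha\frac{1+\xi}{1-\xi}$-approximate minimizer of $K(\cdot,w)$ over $\Y'$.
\end{obs}
\begin{proof}
For $y\in\Y'$, we have $(1-\xi)K(\hat y,w)\le K(\hat y,\hat w)+b\le\alpha(K(y,\hat w)+b)\le\alpha(1+\xi)K(y,w)$.
\end{proof}

So one surrogate serves every non-private algorithm and every side constraint, such as fairness or a bound on the number of clusters.

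A \emph{relaxation of dimension $d$} is a compact convex set $\C$ with $\Y\subseteq\C\subseteq[0,1]^N$ such that
\[
\C\subseteq\Lambda\cdot\conv(\G\cup-\G)\qquad\text{and}\qquad\Lambda^2\ln(4|\G|)\le d
\]
for some $\Lambda\ge1$ and some finite $\G\subseteq[-1,1]^N$. It is \emph{tractable} if linear functions can be minimized over it in polynomial time, up to any given additive tolerance. The set $\conv(\Y)$ is always a relaxation of dimension $\ln(4|\Y|)$. It is tractable if the non-private problem can be solved exactly in polynomial time for all $w\in[0,1]^N$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\C$ be a relaxation of $\Y$ of dimension $d$, and let $\ell=\ln\frac{dN}{\xi\zeta}$. There is an absolute constant $C$ such that a $\xi$-surrogate can be computed, with probability at least $1-\zeta$,
\begin{enumerate}
\item[(a)] under $\eps$-DP in the central model, if $n\ge C\,d\,\ell^4/(\eps\xi^4)$;
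\item[(b)] under $(\eps,\delta)$-DP in the central model, if $n\ge C\sqrt{d\log(1/\delta)}\,\ell^2/(\eps\xi^{2.5})$;
\item[(c)] under $\eps$-DP in the non-interactive local model, with one bit per user, if $n\ge C\,d\,\ell^4/(\eps^2\xi^5)$.
\end{enumerate}
If $\C$ is tractable, the running time is polynomial in $n,N,d,1/\xi$ and $\log(1/\zeta)$.
\end{theorem}

Table~\ref{tab:res} lists the main consequences. We are not aware of an earlier worst-case guarantee for private consensus clustering. We also prove that for \emph{every} $\Y$ with at least five elements, any finite ratio requires $\Omega(\log|\Y|/\eps)$ users under pure DP, and $\Omega(\log|\Y|/\eps^2)$ users in the fully interactive local model (Theorem~\ref{thm:lball}). Thus, for constant $\xi$, interaction never saves more than a factor polylogarithmic in $N$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c}\hline
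Problem & Ratio & $\eps$-DP & $(\eps,\delta)$-DP & Local\\\hline
Any $\Y$ (Corollary~\ref{cor:any}) & $1+\xi$ & $\log|\Y|/\eps$ & $\sqrt{\log|\Y|}/\eps$ & $\log|\Y|/\eps^2$\\
Consensus, correlation clustering (Corollary~\ref{cor:clust}) & $1.387$ & $m/\eps$ & $\sqrt m/\eps$ & $m/\eps^2$\\
Tournaments, rankings (Corollary~\ref{cor:rank}) & $1+\xi$ & $m/\eps$ & $\sqrt m/\eps$ & $m/\eps^2$\\\hline
\end{tabular}
\caption{Number of users that suffices for a purely multiplicative guarantee, for constant $\xi$ and up to $\tO(1)$ factors. The last two rows take polynomial time, and so does the first if the non-private problem does. All entries are nearly optimal, except that we show this for $\sqrt{\log|\Y|}/\eps$ only for particular sets $\Y$.}
\label{tab:res}
\end{table}

We do not claim that the powers of $\xi$ in Theorem~\ref{thm:main} are optimal. For the non-interactive local model and $\C=\conv(\Y)$ we determine the right power in the worst case over $\Y$: the number of users is $\log|\Y|/(\eps^2\xi^3)$ up to logarithmic factors (Theorems~\ref{thm:cubic} and~\ref{thm:lbcubic}).

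The idea is as follows. Suppose that we know a \emph{center} $y$ of cost at most $D$. A typical user differs from $y$ in $O(D)$ coordinates. Sampling coordinates at rate $\tO(d/D)$ leaves only $\tO(d)$ of these differences, and they still determine the cost of every point of $\C$ up to a small error. This gives a better center, and we repeat with $D/2$. The users never need to learn the center. They report parities of their own vectors, and the analyst, who knows the parities of $y$, converts these into parities of the differences. Hence all scales can be reported at once, using $\tO(d)$ bits for constant $\xi$. The averages of these bits can be released by the standard mechanisms.

\section{Notation}

For $z,v\in[0,1]^N$ let $K(z,v)=\sum_e\big(z_e(1-v_e)+(1-z_e)v_e\big)$. Let $\rd(z)$ round each coordinate to the nearer of $0$ and $1$. Absolute values and the product $\circ$ of vectors are taken coordinatewise. Each part of the following fact can be checked one coordinate at a time.

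\begin{fact}\label{fact:K}
For $z,z',v\in[0,1]^N$ and $y\in\{0,1\}^N$:
\begin{enumerate}
\item[(i)] $K(z,v)-K(z',v)=\ip{\one-2v,z-z'}$;
\item[(ii)] $\|z-z'\|_1\le K(z,v)+K(z',v)$;
\item[(iii)] $K(\rd(z),v)\le2K(z,v)$, and $K(\rd(v),v)\le K(y,v)$;
\item[(iv)] $K(y,z)=\|z-y\|_1=\ip{\one-2y,z-y}$, which is affine in $z$.
\end{enumerate}
\end{fact}

We fix the parameters
\[
\gamma=\xi/20,\qquad\eta=\gamma/300,\qquad\theta=\eta/4,\qquad D_j=4N/2^j\quad(j=0,\dots,J),\qquad\tau=\eta D_J,
\]
where $J=O(\log(2N/\xi))$ is the first index with $D_J\le\gamma$. Note that $D_J>\gamma/2$. A vector $u\in\R^N$ is \emph{accurate at $(y,D)$} if
\begin{equation}\label{eq:acc}
|\ip{u-w,z-y}|\le\eta\,(\|z-y\|_1+D)\qquad\text{for all }z\in\C .
\end{equation}
Given a Boolean center $y$, we write $\Delta_k$ for the set of coordinates where $x_k$ and $y$ differ. We put $a=|w-y|$, so that $a_e$ is the fraction of users with $e\in\Delta_k$, and $\|a\|_1=K(y,w)$. Our estimates have the form $u=y+(\one-2y)\circ\hat a$, and then
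\begin{equation}\label{eq:flip}
\ip{u-w,z-y}=\ip{\hat a-a,|z-y|}.
\end{equation}

\section{Algorithms in the Central Model}

Theorem~\ref{thm:main} follows from two reductions, neither of which depends on the privacy model.

\subsection{Reduction I: From Accurate Estimates to a Surrogate}

Suppose that for each level $j$ we have a procedure that maps a center $y_j$ to an estimate $u_j$. We can trust $u_j$ only while $D_j$ is somewhat larger than the optimum, and we do not know when this stops being true. We therefore keep as many levels as are consistent with each other, as in Lepski's method~\cite{Lep}.

\paragraph{Algorithm 1 (the decoder).}
\begin{enumerate}
\item Set $y_0=0$. For $j=0,\dots,J$: obtain $u_j$ from $y_j$, find $z_j\in\C$ that minimizes $\ip{\one-2u_j,z}$ up to an additive $\tau$, and set $y_{j+1}=\rd(z_j)$.
\item For each $j$ and each multiple $G$ of $\tau$ in $[0,(\frac14+13\eta)D_j]$, apply Lemma~\ref{lem:feas} below to the following system $P(j,G)$ in the unknown $v\in[0,1]^N$:
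\[
K(z_j,v)\le G,\qquad |\ip{u_i-v,z-y_i}|\le\eta(\|z-y_i\|_1+D_i)\quad\text{for all }i\le j,\ z\in\C .
\]
Among the calls that succeed, take the largest $j$ and then the smallest $G$. Let $v$ be the vector returned by that call (or $v=0$ if no call succeeds).
\item Output $v$ if $K(\rd(v),v)>2\gamma$, and output $\rd(v)$ otherwise.
\end{enumerate}

The next two lemmas are proved in the Supplementary Material (SM).

\begin{lemma}\label{lem:feas}
There is an algorithm that either fails or returns a $v\in[0,1]^N$ violating no constraint of $P(j,G)$ by more than $\tau$. It does not fail if $P(j,G)$ is feasible, and it takes polynomial time if $\C$ is tractable.
\end{lemma}

\begin{lemma}\label{lem:round}
Suppose that for some $b\ge0$ we have $|K(y,v)+b-K(y,w)|\le\gamma\max\{K(y,w),\gamma\}$ for all $y\in\Y$. Then the output of Step 3 is a $\xi$-surrogate.
\end{lemma}

\begin{theorem}\label{thm:decode}
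Suppose that $u_j$ is accurate at $(y_j,D_j)$ for every $j$ with $K(y_j,w)\le D_j$. Then Algorithm 1 outputs a $\xi$-surrogate.
\end{theorem}

\begin{proof}
Let $z^*$ minimize $K(\cdot,w)$ over $\C$, let $L=K(z^*,w)\le N$, and let $L'=\max\{L,D_J\}$. Let $j^*$ be the largest $j\le J$ with $D_j\ge4L$. Then $D_{j^*}\le8L'$.

\emph{The levels up to $j^*$ are accurate.} Suppose that $K(y_j,w)\le D_j$. By Fact~\ref{fact:K}(i), then~\eqref{eq:acc}, then Fact~\ref{fact:K}(ii),
\begin{align*}
K(z_j,w)-L&=\ip{\one-2u_j,z_j-z^*}+2\ip{u_j-w,z_j-z^*}\\
&\le\tau+2\eta\,(\|z_j-y_j\|_1+\|z^*-y_j\|_1+2D_j)\\
&\le2\eta K(z_j,w)+2\eta L+9\eta D_j .
\end{align*}
Since $\eta\le1/6000$, this gives
\begin{equation}\label{eq:step}
K(z_j,w)\le(1+5\eta)L+10\eta D_j .
\end{equation}
If $j<j^*$, then $L\le D_j/8$, so $K(z_j,w)\le D_j/4$, and $K(y_{j+1},w)\le D_{j+1}$ by Fact~\ref{fact:K}(iii). As $K(y_0,w)\le D_0$, induction shows that $K(y_j,w)\le D_j$, accuracy, and~\eqref{eq:step} hold for all $j\le j^*$.

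\emph{The selected instance has a cheap solution.} Let $G^*$ be $K(z_{j^*},w)$ rounded up to a multiple of $\tau$. By~\eqref{eq:step}, $G^*\le(\frac14+13\eta)D_{j^*}$, and $w$ satisfies $P(j^*,G^*)$. Hence the level $\hat\jmath$ selected in Step 2 is at least $j^*$. We claim that
\begin{equation}\label{eq:cheap}
K(z_{\hat\jmath},v)\le L+87\eta L' .
\end{equation}
If $\hat\jmath=j^*$, the left side is at most $G^*+\tau\le(1+5\eta)L+10\eta D_{j^*}+2\tau$, which suffices. If $\hat\jmath>j^*$, then $D_{\hat\jmath}<4L$, and the left side is at most $(\frac14+14\eta)D_{\hat\jmath}\le(1+56\eta)L$.

\emph{Costs are preserved up to an offset.} Write $y=y_{j^*}$ and $D=D_{j^*}$. Both $w$ and $v$ satisfy the constraints of level $j^*$, the latter up to $\tau$. So for all $z\in\C$,
\[
|\ip{v-w,z-y}|\le2\eta(\|z-y\|_1+D)+\tau\le2\eta K(z,w)+5\eta D .
\]
Let $b_0=K(y,w)-K(y,v)$. By Fact~\ref{fact:K}(i),
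\[
|K(z,v)+b_0-K(z,w)|=2|\ip{v-w,z-y}|\le4\eta K(z,w)+80\eta L' .
\]
Taking $z=z_{\hat\jmath}$ and using~\eqref{eq:cheap} gives $b_0\ge(1-4\eta)L-80\eta L'-(L+87\eta L')\ge-171\eta L'$. With $b=\max\{b_0,0\}$, it follows that for all $z\in\C$,
\[
|K(z,v)+b-K(z,w)|\le4\eta K(z,w)+251\eta L'\le\gamma\max\{K(z,w),\gamma\}.
\]
Lemma~\ref{lem:round} completes the proof.
\end{proof}

\subsection{Reduction II: From Noisy Parities to Accurate Estimates}

For $T\subseteq[N]$, let $f_T$ be the fraction of users whose vector has an odd number of ones in $T$. Let $c$ be a large absolute constant, and put
\[
Q=\lceil c\,d\,\ell/\theta^2\rceil,\qquad B=\lceil16Q/\theta\rceil,\qquad R=2\lceil c\ell\rceil+1 .
\]

\paragraph{Algorithm 2 (one level, with scale $D$).}
\emph{Choosing the sets.} Put each coordinate in a set $S$ independently with probability $p=\min\{1,Q/D\}$. Independently $R$ times, throw the elements of $S$ uniformly and independently into $B$ buckets. This gives $RB$ sets, chosen without knowing the center.

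\emph{Decoding.} We are given a center $y$ and an estimate $\tilde f_T$ for each bucket $T$. Let $\tilde\nu_T=\tilde f_T$ if $y$ has an even number of ones in $T$, and $\tilde\nu_T=1-\tilde f_T$ otherwise. For $e\in S$, let $\tilde a_e$ be the median of $\tilde\nu_T$ over the $R$ buckets containing $e$. Set $\hat a_e=\tilde a_e/p$ if $e\in S$ and $\tilde a_e>2\theta$, and $\hat a_e=0$ otherwise. Return $u=y+(\one-2y)\circ\hat a$.

\begin{lemma}\label{lem:level}
Fix $y\in\{0,1\}^N$ with $K(y,w)\le D$. With probability at least $1-\frac{\zeta}{2(J+1)}$ over the sets, the following holds. Whenever $|\tilde f_T-f_T|\le\theta/2$ for all buckets $T$, the vector $u$ is accurate at $(y,D)$.
\end{lemma}

\begin{proof}
\emph{Sampled coordinates are recovered.} Let $\nu_T$ be the fraction of users for whom $|\Delta_k\cap T|$ is odd. It equals $f_T$ or $1-f_T$ according to the parity of $y$ on $T$, so $|\tilde\nu_T-\nu_T|\le\theta/2$. Let $e\in T$. Unless $\Delta_k$ meets $T\setminus\{e\}$, the number $|\Delta_k\cap T|$ is odd exactly when $e\in\Delta_k$. Hence
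\[
|\nu_T-a_e|\le\sum_{e'\in T\setminus\{e\}}a_{e'} .
\]
By the Chernoff bound, $\sum_{e'\in S}a_{e'}\le2Q$ except with probability $e^{-Q/3}$. Fix such an $S$. For the bucket of $e$ in one repetition, the displayed sum has mean at most $2Q/B\le\theta/8$, so it exceeds $\theta/2$ with probability at most $1/4$. By Hoeffding's inequality, except with probability $Ne^{-R/8}$, every $e\in S$ has a majority of repetitions in which the sum is at most $\theta/2$. In that case
\begin{equation}\label{eq:point}
|\tilde a_e-a_e|\le\theta\qquad\text{for all }e\in S .
\end{equation}

\emph{The sample is representative.} For a vector $h$ let $h^S=(h\circ\one_S)/p$. We claim that every fixed $h\in[0,1]^N$ with $\|h\|_1\le D$ satisfies
\begin{equation}\label{eq:sample}
|\ip{h^S-h,|z-y|}|\le\theta D\qquad\text{for all }z\in\C,
\end{equation}
except with probability $4|\G|\exp(-\theta^2Q/(12\Lambda^2))$. This is trivial if $p=1$, so assume $pD=Q$. Let $\phi=(h^S-h)\circ(\one-2y)$. The inner product in~\eqref{eq:sample} equals $\ip{\phi,z}-\ip{\phi,y}$. By the definition of a relaxation, it suffices to have $|\ip{\phi,g}|\le\theta D/(2\Lambda)$ for all $g\in\G\cup\{y\}$. Each $\ip{\phi,g}$ is a sum of independent centered terms that are bounded by $1/p$ and have total variance at most $D/p$. By Bernstein's inequality, each of these conditions fails with probability at most $2\exp(-\theta^2pD/(12\Lambda^2))$. The claim follows by a union bound.

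\emph{Combining the two.} Let $H=\{e:a_e>\theta\}$. The vectors $h=a\circ\one_H$ and $h'=\theta\one_H$ both have $\ell_1$ norm at most $D$. Assume~\eqref{eq:point}, and assume~\eqref{eq:sample} for both vectors. Since $d/\Lambda^2\ge\ln(4|\G|)$, the total failure probability is at most $\zeta/(2(J+1))$ when $c$ is large enough.

If $e\in S\setminus H$, then $\tilde a_e\le2\theta$ and so $\hat a_e=0$. If $e\in S\cap H$, then $|p\hat a_e-a_e|\le3\theta$, whether or not the threshold was passed. Thus $|\hat a-h^S|\le3(h')^S$ coordinatewise. Writing $F=|z-y|$ for $z\in\C$, we get
\begin{align*}
|\ip{\hat a-a,F}|&\le3\ip{(h')^S,F}+|\ip{h^S-h,F}|+|\ip{h-a,F}|\\
&\le3(\theta\|F\|_1+\theta D)+\theta D+\theta\|F\|_1=\eta(\|F\|_1+D).
\end{align*}
By~\eqref{eq:flip}, this is~\eqref{eq:acc}.
\end{proof}

Now draw the sets of Algorithm 2 independently for each scale $D_0,\dots,D_J$. There are $M=(J+1)RB=O(d\ell^3/\xi^3)$ sets in all, and $\ln(M/\zeta)=O(\ell)$.

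\begin{corollary}\label{cor:parity}
Consider a mechanism that estimates the $M$ numbers $f_T$ using coins that are independent of the sets. Suppose that each estimate depends on the sets only through its own set. Suppose also that, for any choice of sets, all errors are at most $\theta/2$ with probability at least $1-\zeta/2$. Then Algorithms 1 and 2 turn the estimates into a $\xi$-surrogate with probability at least $1-\zeta$.
\end{corollary}

\begin{proof}
The center $y_j$ is determined by the coins and the sets of levels below $j$, so it is independent of the sets of level $j$. Apply Lemma~\ref{lem:level} conditionally on $y_j$, take a union bound over the levels and the mechanism's failure, and use Theorem~\ref{thm:decode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a,b)]
The vector $(f_T)$ has $\ell_1$ sensitivity at most $M/n$ and $\ell_2$ sensitivity at most $\sqrt M/n$. The Laplace mechanism is $\eps$-DP, and its maximum error is $O(M\ell/(\eps n))$ with probability $1-\zeta/2$. The Gaussian mechanism is $(\eps,\delta)$-DP, and its maximum error is $O(\sqrt{M\ell\log(1/\delta)}/(\eps n))$ with the same probability~\cite{DR}. For the stated values of $n$ these errors are at most $\theta/2$, so Corollary~\ref{cor:parity} applies. Everything after the release is post-processing.
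\end{proof}

\subsection{Concrete Bounds}

The following corollaries use all three parts of Theorem~\ref{thm:main}; part (c) is proved in the next section. Say that a guarantee holds \emph{with $d$ dimensions} if it holds with probability $1-\zeta$ in each of the three models, with $\tO(d/\eps)$, $\tO(\sqrt d/\eps)$ and $\tO(d/\eps^2)$ users respectively. Here $\xi$ is a constant. A non-private algorithm whose guarantee holds in expectation can be repeated on $\hat w$ at no cost in privacy, keeping the best result. Taking $\C=\conv(\Y)$ gives our first corollary.

\begin{corollary}\label{cor:any}
For every $\Y$ there is a private $(1+\xi)$-approximation with $\ln(4|\Y|)$ dimensions. It takes polynomial time if the non-private problem can be solved in polynomial time.
\end{corollary}

This covers, for example, consensus spanning trees and consensus matchings. It also covers footrule rank aggregation, by encoding a ranking $\pi$ as the bits $\one[\pi(i)\le t]$.

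For NP-hard problems on pairs of $m$ items we use a semidefinite relaxation. For $\Gamma\ge1$, let $\C_\Gamma$ be the set of $z\in[0,1]^N$ of the form $z_{ij}=\ip{\mathbf a_i,\mathbf b_j}$, where all the vectors $\mathbf a_i,\mathbf b_j$ have squared length at most $\Gamma$. It is described by a bounded, strictly feasible semidefinite program, so it is convex and tractable. Grothendieck's inequality (see~\cite{AN}) states that every matrix of inner products of vectors of length at most $1$ lies in $2\conv\{\rho\kappa^\top:\rho,\kappa\in\{\pm1\}^m\}$. We may thus take $\Lambda=2\Gamma$ and $|\G|\le4^m$, which gives dimension $O(\Gamma^2m)$.

Every clustering lies in $\C_1$: take $\mathbf a_i=\mathbf b_i$ to be the basis vector indexed by the cluster of $i$. Garc\'ia-Soriano and Schohn~\cite{GS} give a polynomial-time $(1.3865+\xi)$-approximation for correlation clustering on unweighted complete graphs, for every constant $\xi>0$. A standard reduction extends any constant ratio to instances $\hat w\in[0,1]^N$ (Fact~\ref{fact:weights} in the SM).

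\begin{corollary}\label{cor:clust}
Consensus clustering and correlation clustering have private polynomial-time $1.387$-approximations with $m$ dimensions. More generally, any constant ratio $\alpha$ achievable in polynomial time for non-private correlation clustering on complete graphs gives the private ratio $\alpha+\xi$.
\end{corollary}

Every ranking $\pi$ lies in $\C_\Gamma$ for $\Gamma=\lceil\log_2m\rceil$. To see this, write the positions $0,\dots,m-1$ with $\Gamma$ bits. Let $\mathbf a_i$ indicate the strings $s$ such that $s0$ is a prefix of $\pi(i)$, and let $\mathbf b_j$ indicate those such that $s1$ is a prefix of $\pi(j)$. Then $\ip{\mathbf a_i,\mathbf b_j}=\one[\pi(i)<\pi(j)]$. The approximation scheme of Kenyon-Mathieu and Schudy~\cite{KS} applies to every $\hat w\in[0,1]^N$.

\begin{corollary}\label{cor:rank}
When the users hold arbitrary tournaments, the best ranking has a private polynomial-time $(1+\xi)$-approximation with $m$ dimensions.
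\end{corollary}

To compare with additive bounds, note that a ratio $\alpha$ with probability $1-\zeta$ gives an $(\alpha,\zeta N)$-approximation. Our thresholds are polylogarithmic in $1/\zeta$, so a threshold $\tO(n_0)$ gives additive error $\tO(N\min\{1,n_0/n\})$ for every $n$. For Corollaries~\ref{cor:clust} and~\ref{cor:rank} this is at most $\tO(m^3/(\eps n))$, $\tO(m^{2.5}/(\eps n))$ and $\tO(m^{2.5}/(\eps\sqrt n))$ in the three models. For rankings, these errors were obtained in polynomial time with ratio $5+\xi$ in~\cite{AGKM} and with ratio $2$ in~\cite{HMSV}.

\section{Algorithms in the Local Model}

We use randomized response~\cite{War}, which flips a bit with probability $1/(e^\eps+1)$ and is $\eps$-DP. The response yields an unbiased estimate of the bit, or of its $\pm1$ encoding, of absolute value at most $3/\eps$.

\subsection{One Bit per User}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
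Number the public sets $T_1,\dots,T_M$. Assign to user $k$ a public, uniformly random index $I_k\in[M]$. The user sends the parity of $x_k$ on $T_{I_k}$ by randomized response. Let $\psi_k$ be the resulting unbiased estimate of that parity, and put $\tilde f_{T_i}=\frac1n\sum_kM\,\one[I_k=i]\,\psi_k$.

This is an unbiased estimate of $f_{T_i}$. It is an average of independent terms that are bounded by $3M/\eps$ and have variance at most $9M/\eps^2$. By Bernstein's inequality, its error exceeds $\theta/2$ with probability at most $2\exp(-\Omega(n\eps^2\theta^2/M))$. For the stated $n$ this is at most $\zeta/(2M)$. Corollary~\ref{cor:parity} applies, with the indices and the flips as the coins.
\end{proof}

\subsection{Improving the Dependence on $\xi$}

When $\C=\conv(\Y)$, it is enough to verify~\eqref{eq:acc} at Boolean points. This allows a linear estimator in place of Algorithm 2.

\begin{theorem}\label{thm:cubic}
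For every $\Y$, a non-interactive local $\eps$-DP protocol computes a $\xi$-surrogate with probability $1-\zeta$ if
\[
n\ge\frac{C\log^2(2N/\xi)\,\log\big(N|\Y|/(\xi\zeta)\big)}{\eps^2\xi^3}
\]
for an absolute constant $C$. It takes polynomial time if the non-private problem does.
\end{theorem}

\begin{proof}
Let $\eps'=\eps/(J+1)$, and write $\chi_T(x)=(-1)^{\sum_{e\in T}x_e}$. For each level $j$, user $k$ is assigned a fresh public set $T_k$ that contains each coordinate independently with probability $q=\theta/D_j<1/4$. The user sends $\chi_{T_k}(x_k)$ by $\eps'$-DP randomized response. Let $\psi_k$ be its unbiased estimate. All $J+1$ bits go in one message, which is $\eps$-DP.

Fix a level $j$, condition on the lower levels, and write $y=y_j$ and $D=D_j$. The analyst sets $u_j=y+(\one-2y)\circ\hat a$, where
\[
\hat a_e=\frac1n\sum_k\psi_k\,\chi_{T_k}(y)\,\frac{q-\one[e\in T_k]}{2q(1-q)} .
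\]
Assume $K(y,w)\le D$. Since $\chi_T(x_k)\chi_T(y)=(-1)^{|T\cap\Delta_k|}$, the $k$th term has mean $(1-2q)^{|\Delta_k|-1}$ if $e\in\Delta_k$, and mean $0$ otherwise. Therefore
\[
0\le a_e-\E\hat a_e\le\frac1n\sum_k2q|\Delta_k|\le2\theta .
\]

Fix $z\in\Y$, and let $F$ be the set where $z$ and $y$ differ. The sum $\sum_{e\in F}\hat a_e$ is an average of independent variables $W_k$ with $|W_k|\le A|U_k|$, where $A=2/(q\eps')$ and $U_k=|T_k\cap F|-q|F|$. The centered binomial $U_k$ satisfies $\E e^{\lambda U_k}\le e^{\lambda^2q|F|}$ for $|\lambda|\le1$. By symmetrization, for $|\lambda|\le1/(2A)$,
\[
\E e^{\lambda(W_k-\E W_k)}\le\E\cosh(2\lambda W_k)\le\E\cosh(2\lambda AU_k)\le e^{4\lambda^2A^2q|F|}.
\]
The choice $\lambda=\pm\theta/(8A^2q)$ is in this range, and Markov's inequality gives
\[
\Pr\Big[\Big|\sum_{e\in F}(\hat a_e-\E\hat a_e)\Big|>\theta(|F|+D)\Big]\le2e^{-n|\lambda|\theta D/2}=2e^{-n\theta^3\eps'^2/64}.
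\]
Outside this event, $|\sum_{e\in F}(\hat a_e-a_e)|\le3\theta|F|+\theta D$, which gives~\eqref{eq:acc} at $z$. For the stated $n$ we can take a union bound over all $z\in\Y$ and all levels. By Fact~\ref{fact:K}(iv), condition~\eqref{eq:acc} is a pair of affine inequalities in $z$, so it extends to $\conv(\Y)$. Now apply Theorem~\ref{thm:decode}.
\end{proof}

\section{Lower Bounds}

Our first lower bound applies to every feasible set.

\begin{theorem}\label{thm:lball}
Let $|\Y|\ge5$ and $\alpha\ge1$. Suppose that an $\eps$-DP algorithm, on every input, outputs a point of cost at most $\alpha\,\opt$ with probability at least $1/2$. Then $n=\Omega(\log|\Y|/\eps)$ in the central model, and $n=\Omega(\log|\Y|/\eps^2)$ in the fully interactive local model.
\end{theorem}

For clustering, having fewer users than our thresholds forces an additive error of the trivial order $m^2$. Central lower bounds of this kind for rankings are in~\cite{AGKM}.

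\begin{theorem}\label{thm:lbclust}
Let $\alpha\ge1$ and $m\ge2$. A private $(\alpha,m^2/100)$-approximation for consensus clustering requires $n=\Omega(m/\eps)$ under pure DP, and $n=\Omega(m/\eps^2)$ in the fully interactive local model. Under $(\eps,\delta)$-DP with $\delta\le1/(512\alpha n)$, it requires $n=\Omega(\sqrt m/(\alpha\eps))$.
\end{theorem}

Finally, the factor $\xi^{-3}$ in Theorem~\ref{thm:cubic} is necessary. The theorem below allows an additive error of $\xi r$ so that it also covers protocols that fail with probability $O(\xi^2)$.

\begin{theorem}\label{thm:lbcubic}
Let $\xi\le1/100$, $r\ge100$, $t=\lfloor1/(5\xi)\rfloor$ and $N=tr$. Let $\Y$ consist of the vectors with exactly $r$ ones, so that $\ln|\Y|\le r\ln(et)$. A non-interactive local $\eps$-DP $(1+\xi,\xi r)$-approximation requires $n=\Omega(r/(\eps^2\xi^3))$.
\end{theorem}

\paragraph{Proof Overview.}
If all users agree, a multiplicative guarantee forces the algorithm to recover their common input. Theorem~\ref{thm:lball} then follows from the standard information bounds behind packing arguments~\cite{HT,DJW,DuR}. For Theorem~\ref{thm:lbclust} we embed a hypercube into the partitions with two clusters. The approximate-DP case uses fingerprinting~\cite{BUV} with a Beta prior~\cite{SU}, as~\cite{AGKM} does for rankings. For Theorem~\ref{thm:lbcubic}, about a $\xi$ fraction of the users hold dense vectors. They contribute only $O(r)$ to the cost, but they hide the best $r$ coordinates among $r/\xi$ candidates whose means differ by about $\xi$. Complete proofs are in the SM.

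\section{Other Related Work}

Private rank aggregation was studied in~\cite{HEM,AGKM,HMSV}. Besides their ratio-$2$ algorithm, which is non-interactive in the local model, Hillebrand et al.~\cite{HMSV} give approximation schemes with additive errors $\tO(m^{27/7}/(\eps n))$ under pure DP and $\tO(m^{65/22}/(\eps n))$ under approximate DP. They also obtain ratio exactly $1$, with an additive error, for the footrule distance. That result is incomparable to Corollary~\ref{cor:any}.

Private correlation clustering has been studied for a single graph, with neighbors differing in one edge~\cite{BEK,Liu,CFL}. In that model an additive error of $\Omega(m)$ is unavoidable~\cite{CFL}. Eli\'a\v{s} et al.~\cite{EKK} recently matched the non-private ratio there with nearly linear additive error. In our model each user controls an entire graph.

The closest precedent for a purely multiplicative guarantee is the work of Haghifam, Steinke and Ullman~\cite{HSU} on the Euclidean geometric median. That problem is convex, and their algorithms are adaptive and central. Repeated recentering is familiar from private mean estimation~\cite{BDKU}, and one-round local protocols that cover all scales at once appear in private $k$-means~\cite{CGKM}. Additive guarantees for general linear queries are studied in~\cite{BBNS,ENU}.

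Several of our tools are borrowed. Random parities that test Hamming distance at a given scale are due to Kushilevitz, Ostrovsky and Rabani~\cite{KOR}. Hashing followed by a median is the standard way to find frequent items~\cite{CCF}, also under privacy~\cite{BS}. Estimating cost differences relative to a current solution is an idea from active learning~\cite{ABE}. The set $\C_\Gamma$ comes from the max-norm ball of~\cite{SS}, and Dwork, Nikolov and Talwar~\cite{DNT} used Grothendieck's inequality for efficient private release of marginals. Step 2 of our decoder rebuilds a dense instance from a sparse sample, as in the de-sparsification of Assadi, Khanna and Putterman~\cite{AKP}.

\section{Conclusion \& Future Work}

For any feasible set, a small number of noisy parities determines the cost of every solution up to a factor $1\pm\xi$ and a common offset. This removes the additive error from private consensus problems, with a nearly optimal number of users under pure and local DP, and without interaction.

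Several questions remain. We do not know the best dependence on $\xi$ for general relaxations or in the central model, nor the optimal number of users under approximate DP for each individual $\Y$. Also, the $4/3$-approximation for consensus clustering in~\cite{ACN} may return one of the input clusterings, so Observation~\ref{obs:post} does not apply to it. Can that ratio be reached privately in polynomial time?

\appendix
\bigskip
\noindent{\LARGE\bf Supplementary Material}

\section{Missing Proofs from Section ``Algorithms in the Central Model''}

\begin{proof}[Proof of Lemma~\ref{lem:feas}]
Split each absolute value into two inequalities. Every constraint then has the form $\ip{g,v}\le g_0$ with $g\in[-1,1]^N$. For a fixed $v$, level $i$ and sign, the violation is affine in $z$ by Fact~\ref{fact:K}(iv). So $O(J)$ linear optimizations over $\C$, with tolerance $\tau/2$, either find a constraint violated by at least $\tau/2$ or show that none is violated by more than $\tau$.

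Start from $v=0$. In the second case return $v$. In the first, replace $v$ by the projection of $v-\frac{\tau}{2N}g$ onto $[0,1]^N$. This reduces the squared Euclidean distance to any feasible point by at least $\frac{\tau^2}{2N}-\frac{\tau^2}{4N}=\frac{\tau^2}{4N}$. That squared distance starts at no more than $N$, so we may declare failure after more than $4N^2/\tau^2$ updates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Let $\bar y=\rd(v)$. First suppose that $K(\bar y,v)>2\gamma$. Then $K(y,v)>2\gamma$ for all $y\in\Y$ by Fact~\ref{fact:K}(iii). If $K(y,w)<\gamma$, the hypothesis would give $K(y,v)<\gamma+\gamma^2$, a contradiction. So $K(y,w)\ge\gamma$ for all $y\in\Y$, and $v$ is a $\gamma$-surrogate.

Now suppose that $\|\bar y-v\|_1\le2\gamma$. Then for all $y\in\Y$,
\begin{equation}\label{eq:bar}
|K(y,\bar y)+b-K(y,w)|\le\gamma K(y,w)+3\gamma .
\end{equation}
For $y\ne\bar y$ we have $K(y,\bar y)\ge1$. Since $\gamma\le1/20$, it follows that $K(y,w)\ge0.8(1+b)$, so the right side of~\eqref{eq:bar} is at most $5\gamma K(y,w)$. This finishes the proof if $\bar y\notin\Y$.

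If $\bar y\in\Y$, use the offset $b'=K(\bar y,w)$ instead, which makes the error at $\bar y$ zero. Applying~\eqref{eq:bar} to $\bar y$ gives $|b-b'|\le\gamma(b+3)/(1-\gamma)\le3.2\gamma(1+b)$. This is at most $4\gamma K(y,w)$ for every $y\in\Y\setminus\{\bar y\}$. The error at such a $y$ is therefore at most $9\gamma K(y,w)\le\xi K(y,w)$.
\end{proof}

The next reduction is known (see~\cite{CMSY}). We include a proof for completeness.

\begin{fact}\label{fact:weights}
Let $\alpha$ be a constant. A polynomial-time $\alpha$-approximation for correlation clustering on unweighted complete graphs gives a polynomial-time $(\alpha+\xi)$-approximation, in expectation, for minimizing $K(\cdot,v)$ over clusterings, for any $v\in[0,1]^N$.
\end{fact}

\begin{proof}
If $\rd(v)$ is a clustering, it is optimal. Otherwise the optimum is at least $1/2$. Replace each item by $t$ copies. Label pairs of copies of the same item as similar. Label each pair of copies of distinct items $i,j$ as similar with probability $v_{ij}$, independently. Cluster this graph, and restrict the result to one random copy of each item.

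Fix a clustering of the copies. Its expected cost on pairs of copies of distinct items is $t^2$ times the average cost of its restrictions. By Hoeffding's inequality and a union bound, the largest deviation from this expectation, over all clusterings, has mean at most $t^2\kappa$, where $\kappa=O(m^{1.5}\sqrt{\log(mt)/t})$. An optimal clustering of the items lifts to the copies and has no cost on copies of the same item. Hence the expected cost of the output is at most $\alpha$ times the optimum plus $(\alpha+1)\kappa$. A polynomial $t$ makes the last term at most $\xi/2$.
\end{proof}

\section{Missing Proofs from Section ``Lower Bounds''}

\subsection{Proof of Theorem~\ref{thm:lball}}

\begin{lemma}\label{lem:info}
Suppose that all $n$ users hold the same random vector $V$. The mutual information between $V$ and the output of an $\eps$-DP algorithm is at most $\eps n$ in the central model, and at most $2\eps^2n$ in the fully interactive local model.
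\end{lemma}

\begin{proof}
Let $P_v$ be the law of the output, or of the transcript in the local model, when $V=v$. By convexity, the information is at most $\max_{v,v'}\KL(P_v\|P_{v'})$. In the central model this is at most $\eps n$ by group privacy.

In the local model, the likelihood of a transcript is a product of $n$ factors, the $k$th of which depends on the data only through $x_k$. Let $P^{(k)}$ be the law when user $k$ holds $v'$ and the others hold $v$. The factorization gives $P_v/P_{v'}=\prod_kP_v/P^{(k)}$, and so $\KL(P_v\|P_{v'})=\sum_k\KL(P_v\|P^{(k)})$. Each term compares neighboring datasets, and is thus at most $\eps(e^\eps-1)\le2\eps^2$~\cite{DR}.
\end{proof}

Let $V$ be uniform on $\Y$. Then $\opt=0$, so the algorithm outputs $V$ with probability at least $1/2$. By Fano's inequality the mutual information is at least $\frac12\ln|\Y|-\ln2=\Omega(\log|\Y|)$. The theorem follows from Lemma~\ref{lem:info}. \qed

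\subsection{Proof of Theorem~\ref{thm:lbclust}}

Let $r=\lfloor m/2\rfloor\ge m/3$. For $x\in\{0,1\}^r$, let $\varphi(x)$ be the partition of $[m]$ into $\{i\le r:x_i=1\}$ and its complement. If $\|x-x'\|_1=h$, then $\|\varphi(x)-\varphi(x')\|_1=h(m-h)\in[hm/2,hm]$. Let $\rho(y)$ be an $x$ that minimizes $\|\varphi(x)-y\|_1$. By the triangle inequality, $\|\rho(y)-x\|_1\le\frac4m\|y-\varphi(x)\|_1$ for all $x$.

Given $x_1,\dots,x_n\in\{0,1\}^r$ with mean $\bar x$, run the algorithm on $\varphi(x_1),\dots,\varphi(x_n)$ and apply $\rho$ to its output. This privately produces $\hat x\in\{0,1\}^r$ with
\begin{equation}\label{eq:cube}
\E\|\hat x-\bar x\|_1\le4\alpha\sum_{i\le r}\min\{\bar x_i,1-\bar x_i\}+\frac r8 .
\end{equation}

\emph{Pure and local DP.} Let all users hold one uniformly random $V\in\{0,1\}^r$. By~\eqref{eq:cube}, $\hat x$ errs on at most $r/8$ coordinates in expectation. Fano's inequality, applied to each coordinate, bounds the mutual information below by $r(\ln2-H(1/8))\ge0.3r$, where $H$ is the binary entropy in nats. Now apply Lemma~\ref{lem:info}.

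\emph{Approximate DP.} Let $b=1/(32\alpha)$. Draw $p_1,\dots,p_r$ independently from $\mathrm{Beta}(b,b)$, and draw the $x_k$ independently from the product distribution with mean $p$. By concavity,
\[
\E\min\{\bar x_i,1-\bar x_i\}\le\E\min\{p_i,1-p_i\}\le2\,\E[p_i(1-p_i)]\le b .
\]
So $\E\|\hat x-\bar x\|_1\le r/4$. For $\sigma=2\hat x-\one$, this says that $\E\ip{\sigma,\bar x-\frac12\one}\ge r/4$. Given the data, $p$ is independent of $\sigma$, and its mean is $\frac12\one+\frac n{n+2b}(\bar x-\frac12\one)$. Setting $Z_k=\ip{\sigma,x_k-p}$, we obtain
\[
\sum_k\E Z_k=\frac{2bn}{n+2b}\,\E\ip{\sigma,\bar x-\tfrac12\one}\ge\frac{br}4 .
\]
Define $Z_k'$ like $Z_k$, but with $\sigma$ computed after replacing user $k$'s input by an independent copy. Then $\E Z_k'=0$ and $\E|Z_k'|\le\sqrt r/2$. Apply $(\eps,\delta)$-DP to the positive and negative parts of $Z_k$, both of which lie in $[0,r]$. This gives $\E Z_k\le2\eps\,\E|Z_k'|+2\delta r\le\eps\sqrt r+2\delta r$. Since $\delta\le b/(16n)$, we conclude that $n\ge b\sqrt r/(8\eps)$. \qed

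\subsection{Proof of Theorem~\ref{thm:lbcubic}}

Note that $t\ge20$. Draw $h\in\{0,1\}^N$ with independent coordinates, each equal to $1$ with probability $1/t$. Let $U_h$ be the product distribution on $\{0,1\}^N$ with means $p_e=0.1+0.8h_e$. Given $h$, each user independently holds a sample from $U_h$ with probability $1/t$, and the zero vector otherwise. Let $\hat y$ be the output.

\emph{The output must find ones of $h$.} For $y\in\Y$ we have $K(y,w)=r+\|w\|_1-2\ip{y,w}$. Thus $\E\,\opt\le2r$, and the expected excess cost of $\hat y$ over $\opt$ is at most $3\xi r\le0.6r/t$.

Let $y^*\in\Y$ contain as many ones of $h$ as possible. The number $\|h\|_1$ has mean $r$ and variance at most $r$, so $\E\ip{y^*,h}\ge r-\sqrt r\ge0.9r$. Hence $\E\ip{y^*,w}\ge0.82r/t$. The bound on the excess cost now gives $\E\ip{\hat y,w}\ge0.52r/t$.

On the other hand, replacing $x_k$ by an independent copy and using $\eps$-DP shows that $\E\ip{\hat y,x_k}\le e^\eps\,\E\ip{\hat y,p}/t$. Therefore $0.52r\le e\,(0.1r+0.8\,\E\ip{\hat y,h})$, which implies $\E\ip{\hat y,h}\ge0.1r$.

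Let $\mathrm{TV}_e$ be the total variation distance between the laws of the transcript given $h_e=1$ and given $h_e=0$. Then
\[
0.1r\le\frac1t\sum_e\Pr[\hat y_e=1\mid h_e=1]\le\frac1t\sum_e\big(\Pr[\hat y_e=1]+\mathrm{TV}_e\big)=\frac rt+\frac rN\sum_e\mathrm{TV}_e .
\]
So the average of the $\mathrm{TV}_e$ is at least $0.05$.

\emph{Messages reveal little about $h$.} Fix $h$, the public randomness and a user. Let $\mathcal Q(o\mid x)$ be the probability (or density) of message $o$ on input $x$, and let $\mathcal Q_{\min}(o)=\min_x\mathcal Q(o\mid x)$. Let $\mu_h$ be the law of the message, and let $h^e$ be $h$ with coordinate $e$ flipped. The functions $g_e(x)=(x_e-p_e)/0.3$ are centered and orthonormal under $U_h$, and
\[
|\mu_{h^e}(o)-\mu_h(o)|=\frac8{3t}\,\big|\E_{x\sim U_h}[\mathcal Q(o\mid x)\,g_e(x)]\big| .
\]
By Bessel's inequality and privacy,
\[
\sum_e\big(\E_{U_h}[\mathcal Q(o\mid x)\,g_e(x)]\big)^2\le\mathrm{Var}_{U_h}\,\mathcal Q(o\mid x)\le4\eps^2\mathcal Q_{\min}(o)^2 .
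\]
Since $\mu_h\ge\mathcal Q_{\min}$ and $\KL\le\chi^2$, we get $\sum_e\KL(\mu_{h^e}\|\mu_h)\le30\eps^2/t^2$. The messages are independent given $h$ and the public randomness, so these divergences add over the users. By the inequalities of Pinsker and Jensen, the average of the $\mathrm{TV}_e$ is at most $\sqrt{15n\eps^2/(t^2N)}$. Hence $n=\Omega(t^2N/\eps^2)=\Omega(r/(\eps^2\xi^3))$. \qed

\end{document}
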